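\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mx}{\overline{\mu}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1 \rangle}

\title[Crossed products by actions on $C(X,D)$]{Stable rank and $\JS$-stability of crossed products by actions on $C(X,D)$}
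\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable amenable group $G$ act minimally and topologically freely on an infinite compact metrizable space $X$, let $D$ be a simple unital C*-algebra, and let $\alpha$ be an action on $C(X,D)$ lying over the action on $X$. We show that the crossed product has stable rank one or is purely infinite, provided either that $D$ is pure, or that the action on $X$ has comparison and $\alpha$ satisfies a condition we call orbital fullness. Nothing is assumed about Rokhlin towers, the dimension of $X$, or the stable rank of $D$. For $G=\Z$, orbital fullness is equivalent to largeness of the orbit breaking subalgebras. We construct an example in which it fails and the stably finite crossed product does not have stable rank one. We also prove that, for $G=\Z$, the crossed product is $\JS$-stable whenever $D$ is, without nuclearity.
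\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Stable rank one is now known for the crossed products of many minimal dynamical systems. For minimal homeomorphisms it was proved by Archey and Phillips \cite{AP} for spaces which map onto the Cantor set, and by Alboiu and Lutley \cite{AL} in general. Li and Niu \cite{LN} proved it for free minimal actions of amenable groups which have both the uniform Rokhlin property and Cuntz comparison of open sets. This covers $\Z^d$. On zero dimensional spaces, Suzuki \cite{Suz} derived it from almost finiteness, and Glasner and Liu \cite{GL} have recently shown that every action of an infinite amenable group on such a space has comparison; see also \cite{ET}. On general spaces, as far as we know, both hypotheses of Li and Niu remain open.

Archey, Buck, and Phillips \cite{ABP} studied automorphisms of $C(X,D)$, with $D$ simple and unital, which lie over a minimal homeomorphism. Their main theorem says that the orbit breaking subalgebras are centrally large if $D$ has a tracial state and the action is pseudoperiodically generated. They deduced stable rank one when $D$ has stable rank one and $X$ is the Cantor set, or, under further conditions on $D$, when $\dim(X)\le 1$. They also showed that $\JS$-stability of $D$ gives tracial $\JS$-stability of the crossed product, and $\JS$-stability if $D$ is nuclear. Fang, Phillips, and Yang \cite{FPY} put the large subalgebra theorem in a more abstract setting. Archey, Buck, Mohammadkarimi, Phillips, and Seth \cite{ABMPS} obtained pureness and stable rank one for arbitrary $X$ when $G=\Z$ and $D$ is pure and stably finite. Elliott, Li, Niu, and Wang \cite{ELNW} extended the theorem of Li and Niu to noncommutative coefficients, assuming a weak Rokhlin property and Cuntz comparison.

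We treat topologically free minimal actions of arbitrary countable amenable groups, and we use no Rokhlin property. Our main result (Theorem~\ref{T_Main} and Corollary~\ref{C_Main}) is that the crossed product of $C(X,D)$ has stable rank one if $D$ is stably finite, and is purely infinite otherwise, in each of the following cases.
\begin{enumerate}
\item $D$ is pure, with no further condition on the group or the space.
\item The action on $X$ has comparison, and the action on $C(X,D)$ is orbitally full (Definition~\ref{D_OF}).
\item The Cuntz comparison hypothesis of \cite{LN} and \cite{ELNW} holds.
\end{enumerate}
Orbital fullness follows from pseudoperiodicity, and is automatic if $D$ has the corona factorization property. Comparison is automatic for $G=\Z$. So case (2) removes all the conditions on $\dim(X)$, and on the stable rank, real rank, and K-theory of $D$, from the stable rank theorems of \cite{ABP}. Case (1) extends the stable rank theorem of \cite{ABMPS} from $\Z$ to all countable amenable groups. Case (3) removes the uniform Rokhlin property and freeness from the theorem of Li and Niu, and so appears to be new already for $D=\C$. We have not been able to remove comparison as well.

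Section~\ref{S_Prelim} introduces orbital fullness. In Section~\ref{S_Dec} we prove that every infinite minimal system of an amenable group splits into small, almost invariant open sets and a small remainder. This is our substitute for Rokhlin towers. Section~\ref{S_Tsr} contains the main theorem. In Section~\ref{S_Z} we take $G=\Z$. We show that orbital fullness is necessary and sufficient in the large subalgebra theorem of \cite{ABP}, and we remove nuclearity from its $\JS$-stability theorem, answering Question~7.5 there. In Section~\ref{S_Ex} we construct an action which is not orbitally full. It answers Question~7.4 of \cite{ABP}, and shows that both the large subalgebra theorem and case (2) are false without some such hypothesis. Section~\ref{S_Qs} lists open problems.

\begin{ntn}\label{N_Cuntz}
We write $a\precsim_A b$ and $a\sim_A b$ for Cuntz subequivalence and equivalence over $A$, and $\cl{a}$ for the class of $a$ in $\Cu(A)$. We use the standard facts collected in Section~1 of \cite{Ph}. In particular, if $a,b\in A_+$, $a\precsim_A b$, and $\ep>0$, then
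\begin{equation}\label{E_Ror}
z^*z=(a-\ep)_+ \quad\text{for some } z\in\overline{bA}.
\end{equation}
A C*-algebra is \emph{pure} if its Cuntz semigroup has the following two properties. First, $(n+1)\xi\le n\zeta$ implies $\xi\le\zeta$. Second, whenever $\xi'\ll\xi$ and $n\ge1$, there is $\zeta$ with $n\zeta\le\xi$ and $\xi'\le(n+1)\zeta$. Supports of functions are closed, and $|F|$ is the cardinality of a finite set $F$.
\end{ntn}

\section{Preliminaries on orbitally full actions on $C(X,D)$}\label{S_Prelim}

\begin{cnv}\label{Cnv}
Unless stated otherwise, $G$ is a countable discrete amenable group acting minimally and topologically freely on an infinite compact metrizable space $X$, and $D$ is a simple unital C*-algebra, possibly $\C$. We set $B=C(X,D)$. The action $\alpha\colon G\to\Aut(B)$ \emph{lies over} the action on $X$: there are $\alpha_{g,x}\in\Aut(D)$ with $\alpha_g(b)(x)=\alpha_{g,x}(b(g^{-1}x))$. We set $A=C^*(G,B,\alpha)$. The standard unitaries are $u_g$, the faithful conditional expectation is $E\colon A\to B$, and $B[G]$ is the set of finite sums $\sum_g b_gu_g$.
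\end{cnv}

The algebra $A$ is simple by Proposition~1.6 of \cite{ABP}. The space $X$ has no isolated points, and the points with trivial stabilizer are dense.

\begin{dfn}\label{D_OF}
The action $\alpha$ is \emph{orbitally full} if for every $b\in B_+\setminus\{0\}$ there are $x\in X$ and a finite set $F\subset G$ such that
\[
1_D\precsim_D\bigoplus_{g\in F}\alpha_g(b)(x).
\]
\end{dfn}

Recall from \cite{ABP} that $\alpha$ is \emph{pseudoperiodically generated} if for every $d\in D_+\setminus\{0\}$ there is $d_0\in D_+\setminus\{0\}$ with $d_0\precsim_D\alpha_{g,x}(d)$ for all $g$ and $x$.

\begin{lem}\label{L_WhenOF}
Each of the following conditions implies that $\alpha$ is orbitally full.
\begin{enumerate}
\item $\alpha$ is pseudoperiodically generated.
\item Whenever $m\ge1$ and $d_1,d_2,\ldots\in D_+$ satisfy $1\precsim_D 1_m\otimes d_j$ for all $j$, there is $n$ such that $1\precsim_D d_1\oplus\cdots\oplus d_n$.
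\end{enumerate}
\end{lem}

Condition (2) clearly holds if $D$ is stably finite with finite radius of comparison. By \cite{OPR}, it holds if $D$ has the corona factorization property.

\begin{proof}
Let $b\in B_+\setminus\{0\}$. Choose $x\in X$ and $\ep>0$ with $d=(b(x)-\ep)_+\ne0$. Then $d\precsim_D b(y)$ for all $y$ in a neighborhood $U$ of $x$. There are infinitely many $g$ with $g^{-1}x\in U$, and for these we have $\alpha_{g,x}(d)\precsim_D\alpha_g(b)(x)$. In case (1), use the fact that $1\precsim_D1_m\otimes d_0$ for some $m$. In case (2), choose $m$ with $1\precsim_D1_m\otimes d$. Then $1\precsim_D1_m\otimes\alpha_{g,x}(d)$ for all $g$, and the hypothesis applies.
\end{proof}

\begin{lem}\label{L_Exp}
Let $a\in A_+$ and $b_1,\ldots,b_n\in B_+$ satisfy $a\precsim_A b_1\oplus\cdots\oplus b_n$. If $E(a)(x)$ is invertible, then there is a finite set $F\subset G$ such that $1_D\precsim_D\bigoplus_{i=1}^n\bigoplus_{g\in F}\alpha_g(b_i)(x)$.
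\end{lem}

\begin{proof}
Approximate $a$ by $\sum_i c_ib_ic_i^*$, with $c_i=\sum_{g\in F}c_{i,g}u_g\in B[G]$. Applying $E$ gives $\sum_{i,g}c_{i,g}\alpha_g(b_i)c_{i,g}^*$. If the approximation is close enough, this is invertible at $x$.
\end{proof}

\begin{lem}\label{L_Central}
Suppose that $\alpha$ is orbitally full, and let $b\in B_+\setminus\{0\}$. Then there are a nonempty open set $W\subset X$ and a finite set $F\subset G$ with the following property. If $f\in C(X)_+$ is supported in $W$, then $f\precsim_C b$ for every C*-subalgebra $C\subset A$ which contains $B$ and the elements $f^{1/2}u_g$ for $g\in F$.
\end{lem}

\begin{proof}
There are a finite set $F$ and elements $d_g\in D$ such that $\sum_{g\in F}d_g\alpha_g(b)(x)d_g^*\ge\frac12$ for all $x$ in some nonempty open set $W$. Shrink $W$ so that the sets $g^{-1}W$, for $g\in F$, are disjoint. Given $f$ and $C$, set $z_g=f^{1/2}u_gb^{1/2}\in C$. Then $z_gz_g^*=f\alpha_g(b)$, and the elements $z_g^*z_g=\alpha_g^{-1}(f)b$ are mutually orthogonal. So
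\[
f\precsim_B\bigoplus_{g\in F}f\alpha_g(b)\sim_C\sum_{g\in F}\alpha_g^{-1}(f)b\precsim_B b. \qedhere
\]
\end{proof}

The next lemma refines the usual passage from $A$ to $B$ (Lemma~2.6 of \cite{ABP}).

\begin{lem}\label{L_Excise}
Let $y\in A_+\setminus\{0\}$ and $x\in X$. Then there are $b\in B_+\setminus\{0\}$ vanishing on a neighborhood of $x$, and an invertible element $s\in A$, such that $b\precsim_A y$ and $sb\in yA$.
\end{lem}

\begin{proof}
We may assume that $\|E(y)\|=3$. Choose a selfadjoint $y_0\in B[G]$ with $\|y-y_0\|<\frac14$. Choose $x_0\ne x$ with trivial stabilizer and with $\|E(y)(x_0)\|>2$. Choose $\varphi,\psi\in C(X,[0,1])$ with $\psi(x_0)=1$ and $\varphi\psi=\psi$, and with $\supp(\varphi)$ so small that it misses $x$ and that $\varphi y_0\varphi=\varphi E(y_0)\varphi$. With $\kappa(t)=\min(1,(t-1)_+)$, set
\[
w=\varphi\,\kappa(E(y))\qquad\text{and}\qquad b=\psi\,(E(y)-2)_+.
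\]
Then $0\le w\le1$, $b\ne0$, and $wb=b$. Since $wy_0w=wE(y_0)w$, we have
\[
wyw\ge wE(y)w-\tfrac12w^2\ge\tfrac12w^2.
\]
So $b\precsim_Ay$, and $1+w(y-1)w\ge\frac12$. Therefore $s=1+(y-1)w^2$ is invertible, and $sb=yb$.
\end{proof}

\begin{lem}\label{L_Finite}
If $D$ is stably finite, then so is $A$.
\end{lem}

\begin{proof}
Replacing $D$ by $M_n(D)$, it is enough to show that $A$ is finite. If it is not, then, being simple, it contains two isometries with orthogonal ranges \cite{Cu}. So there is $c\in M_{1,2}(B[G])$ with $c^*c\ge\frac12\cdot 1_2$. Let $K\subset G$ be a finite set supporting the entries of $c$, and choose a finite set $F$ with $|KF|<2|F|$. Represent $A$ on the Hilbert $D$-module $\ell^2(G,D)$ by inducing a point evaluation $B\to D$. Then $c$ maps $\ell^2(F,D)^2$ into $\ell^2(KF,D)$. This gives a $|KF|\times2|F|$ matrix $t$ over $D$ with $t^*t\ge\frac12$, contradicting stable finiteness.
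\end{proof}

\section{Almost invariant decompositions of a minimal system}\label{S_Dec}

This section concerns only the action on $X$, and does not use topological freeness.

\begin{ntn}
Let $M$ be the set of invariant Borel probability measures on $X$. For a Borel set $S\subset X$, put $\mx(S)=\sup_{\mu\in M}\mu(S)$.
\end{ntn}

Since all orbits are infinite, $\mx(\{x\})=0$ for all $x$. By weak* compactness of $M$, a closed set $S$ with $\mx(S)<\ep$ has a closed neighborhood with the same property. By minimality, $\inf_{\mu\in M}\mu(V)>0$ for every nonempty open set $V$.

We first construct a continuous function which is almost uniformly distributed for all invariant measures at once. It cuts $X$ into a fixed number of small pieces whose boundaries are as small as we like.

\begin{lem}\label{L_Unif}
For every $\eta>0$ there is a continuous function $\Psi\colon X\to[0,1)$ such that $\mx(\Psi^{-1}(I))\le\ell+\eta$ for every interval $I\subset[0,1]$ of length $\ell\ge0$.
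\end{lem}

\begin{proof}
Choose $w\in C(X,[0,1])$, equal to $1$ on a nonempty open set, such that $U=\{x: w(x)>0\}$ satisfies $\mx(U)<\eta/3$. Choose $g_1,\ldots,g_N\in G$ such that for every $x$ there is $i$ with $w(g_ix)=1$. Define
\[
b_i(x)=\min\bigl(1,\,(Nw(g_ix)-i+1)_+\bigr)\qquad\text{and}\qquad a_i=b_i\prod_{j<i}(1-b_j).
\]
Then $\sum_ia_i=1$. Let $X_0$ be the set of points at which some $b_i$ is neither $0$ nor $1$, and let $\mu\in M$. The set $X_0$ is the union of the sets $g_i^{-1}U_i$, where $U_i=w^{-1}\bigl((\frac{i-1}N,\frac iN)\bigr)$. The $U_i$ are disjoint subsets of $U$, so $\mu(X_0)\le\mu(U)$. At each point outside $X_0$, one of the $a_i$ is $1$ and the others are $0$.

Set $s_i(y)=\sum_{j\le i}a_j(g_j^{-1}y)$ and $s=s_N$. Then $s$ vanishes off $U$, and $\int s\,d\mu=1$. Define
\[
\Psi(x)=\sum_{i=1}^Na_i(x)\,\frac{s_i(g_ix)}{1+s(g_ix)}.
\]
Let $n(y)$ be the number of $i$ such that $a_i(g_i^{-1}y)=1$ and $s_i(y)/(1+s(y))\in I$. For two such indices, the values $s_i(y)$ differ by at least $1$. So $n(y)\le\ell(1+s(y))+1$, and $n(y)=0$ off $U$. By invariance of $\mu$,
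\[
\mu(\Psi^{-1}(I))\le\mu(X_0)+\int_Un\,d\mu\le\ell+3\mu(U). \qedhere
\]
\end{proof}

Next we remove almost invariant sets one after another, in the spirit of Ornstein and Weiss \cite{OW}. Without towers, we cannot arrange that the finite sets removed in a single step are disjoint. Submodularity of the edge boundary makes this unnecessary.

\begin{ntn}
Fix a finite set $K=K^{-1}\subset G$. For $S,S'\subset G$ with $S$ finite, let $\partial(S,S')$ be the number of pairs $(k,g)\in K\times S$ with $kg\in S'$. For Borel sets $R,R'\subset X$, for $x\in X$, and for $\mu\in M$, set
\[
R_x=\{g\in G: gx\in R\}\qquad\text{and}\qquad\partial_\mu(R,R')=\sum_{k\in K}\mu(R\cap k^{-1}R').
\]
Then $\partial_\mu$ is symmetric, and for finite $\Lambda\subset G$ we have
\[
\int|R_x\cap\Lambda|\,d\mu(x)=|\Lambda|\,\mu(R)\quad\text{and}\quad\int\partial(R_x\cap\Lambda,R'_x)\,d\mu(x)=|\Lambda|\,\partial_\mu(R,R').
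\]
\end{ntn}

\begin{lem}\label{L_Step}
Let $F\subset G$ be finite and nonempty, let $\delta>0$, and let $P,R\subset X$ be Borel sets. Then there is $T\subset R\cap FP$ such that:
\begin{enumerate}
\item $T$ is in the Boolean algebra generated by the sets $gP$ and $gh^{-1}R$, for $g\in F$ and $h\in F\cup KF$.
\item $\partial_\mu(T,R\setminus T)\le\delta\mu(T)$ for all $\mu\in M$.
\item $\delta|S|\le\partial(S,R_y\setminus S)$ whenever $y\in P$ and $S\subset F\cap(R\setminus T)_y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in X$ and finite $S\subset R_y$, set $J_y(S)=\delta|S|-\partial(S,R_y\setminus S)$. The second term is the sum of $1_S(g)(1-1_S(kg))$ over all $(k,g)$ with $g,kg\in R_y$. Checking each summand separately, we get
\begin{equation}\label{E_Super}
J_y(S\cup S')+J_y(S\cap S')\ge J_y(S)+J_y(S').
\end{equation}
Fix an enumeration of the subsets of $F$, and let $S(y)$ be the first one which maximizes $J_y$ among the subsets of $F\cap R_y$. Define
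\[
T=\{gy: y\in P\text{ and }g\in S(y)\}.
\]
Since $S(y)$ depends only on $R_y\cap(F\cup KF)$, we have (1). In (3), the set $S$ is disjoint from $S(y)\subset T_y$. So (\ref{E_Super}) and maximality give $J_y(S)\le0$, as required.

For (2), fix $x\in X$. For $h\in G$ we have $R_{hx}=R_xh^{-1}$ and $J_{hx}(S)=J_x(Sh)$. Thus $S_h=S(hx)h$ maximizes $J_x$ among the subsets of $Fh\cap R_x$. Also $T_x=\bigcup_{h\in P_x}S_h$. For any finite $Q\subset R_x$, (\ref{E_Super}) gives
\[
J_x(Q\cup S_h)\ge J_x(Q)+J_x(S_h)-J_x(Q\cap S_h)\ge J_x(Q).
\]
So $J_x$ is nonnegative on every finite union of the sets $S_h$. Let $\Lambda\subset G$ be finite, and take $Q=\bigcup_{h\in P_x\cap F^{-1}\Lambda}S_h$. Then $T_x\cap\Lambda\subset Q\subset T_x\cap FF^{-1}\Lambda$, whence
\[
\partial\bigl(T_x\cap\Lambda,(R\setminus T)_x\bigr)\le\partial(Q,R_x\setminus Q)\le\delta|Q|\le\delta\,|T_x\cap FF^{-1}\Lambda|.
\]
Integrating over $x$ gives $|\Lambda|\,\partial_\mu(T,R\setminus T)\le\delta\,|FF^{-1}\Lambda|\,\mu(T)$. Now let $\Lambda$ run through a left F{\o}lner sequence.
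\end{proof}

\begin{prp}\label{P_Dec}
Let $K\subset G$ be finite and let $\ep>0$. Then there are a closed set $Z\subset X$ and disjoint open sets $O_1,\ldots,O_n\subset X$ such that:
\begin{enumerate}
\item $\mx(Z)<\ep$, and $\mx(O_j)<\ep$ for all $j$.
\item For every $x\in X\setminus Z$ there is $j$ such that $Kx\subset O_j$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume that $1\in K=K^{-1}$. Set $\delta=\ep/5$. Choose a nonempty finite set $F$ with $\partial(F,G\setminus F)\le\delta^2|F|$. Choose positive integers $r$ and $L$ with $2^{-r}<\delta$ and $|F|/L<\delta$, and set $n=rL$. Let $\Psi$ be as in Lemma~\ref{L_Unif}, for a number $\eta>0$ to be chosen at the end. Set $P_j=\Psi^{-1}\bigl([\frac{j-1}L,\frac jL)\bigr)$ for $1\le j\le L$, and $P_{j+L}=P_j$. Starting with $R_0=X$, let $T_j$ be the set obtained in Lemma~\ref{L_Step} from $P_j$ and $R_{j-1}$, and set $R_j=R_{j-1}\setminus T_j$. Then $T_1,\ldots,T_n,R_n$ form a partition of $X$.

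Let $\mu\in M$. We claim that $\mu(R_n)\le2\delta$. For $0\le l<r$, set $R=R_{lL}$ and $R'=R_{(l+1)L}$. Each $y\in X$ is in $P_j$ for some $j$ with $lL<j\le(l+1)L$. Lemma~\ref{L_Step}(3), applied at step $j$ with $S=F\cap R'_y$, gives
\[
\delta\,|F\cap R'_y|\le\partial(S,R_y\setminus S)\le\partial\bigl(F\cap R'_y,(R\setminus R')_y\bigr)+\delta^2|F|.
\]
Integrate over $y$ and use Lemma~\ref{L_Step}(2), to get
\[
\delta\mu(R')\le\partial_\mu(R\setminus R',R')+\delta^2\le\sum_{j=lL+1}^{(l+1)L}\partial_\mu(T_j,R_j)+\delta^2\le\delta\bigl(\mu(R)-\mu(R')\bigr)+\delta^2.
\]
So $\mu(R')\le\frac12(\mu(R)+\delta)$. Hence $\mu(R_n)\le\delta+2^{-r}$, proving the claim.

Let $Z_0$ be the set of all $x$ such that $Kx$ is contained in none of the sets $T_j$. Then
\[
\mu(Z_0)\le\mu(R_n)+2\sum_{j=1}^n\partial_\mu(T_j,R_j)\le4\delta.
\]
By Lemma~\ref{L_Step}(1), there is a finite set $\Lambda\subset G$, depending only on $K$, $F$, and $n$, such that $Z_0$ and the $T_j$ are in the Boolean algebra generated by the sets $gP_i$ with $g\in\Lambda$. Their topological boundaries are therefore contained in the closed set
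\[
N=\Lambda\,\Psi^{-1}\bigl(\{\tfrac1L,\ldots,\tfrac{L-1}L\}\bigr),
\]
and $\mx(N)\le|\Lambda|L\eta$. Let $Z=Z_0\cup KN$, which is closed, and let $O_j$ be the interior of $T_j$. Then (2) holds. Also
\[
\mx(Z)\le4\delta+|K||\Lambda|L\eta\qquad\text{and}\qquad\mx(O_j)\le\mx(FP_j)\le\delta+|F|\eta.
\]
Since $F$, $L$, and $\Lambda$ do not depend on $\eta$, we get (1) by taking $\eta$ small enough.
\end{proof}

\section{Stable rank one and pure infiniteness of the crossed product}\label{S_Tsr}

The following definition isolates the only comparison property that we use.

\begin{dfn}\label{D_Small}
The action $\alpha$ \emph{absorbs small sets} if for every $b\in B_+\setminus\{0\}$ there is $\delta>0$ such that $q\precsim_Ab$ whenever $q\in C(X)_+$ satisfies $\mx(\supp(q))<\delta$.
\end{dfn}

Following Kerr \cite{Ke}, the action on $X$ has \emph{comparison} if the following holds. Whenever $U$ and $V$ are nonempty open sets with $\mu(U)<\mu(V)$ for all $\mu\in M$, each closed subset of $U$ is covered by finitely many open sets $U_i$ which have pairwise disjoint translates $g_iU_i\subset V$.

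\begin{prp}\label{P_Small}
Each of the following conditions implies that $\alpha$ absorbs small sets.
\begin{enumerate}
\item $C(X,D)$ is pure.
\item $\alpha$ is orbitally full and the action on $X$ has comparison.
\item $D$ has a tracial state, and there are $\lambda>0$ and $m\ge1$ such that $a\precsim_A1_m\otimes b$ whenever $a,b\in B_+$ satisfy $d_\tau(a)<\lambda d_\tau(b)$ for all $\alpha$-invariant tracial states $\tau$ on $B$.
\end{enumerate}
\end{prp}

Condition (3) is the Cuntz comparison of open sets used in \cite{ELNW} and, for $D=\C$, in \cite{LN}. A version of (1) for simple coefficient algebras is in \cite{ELNW}.

\begin{proof}
Let $b\in B_+\setminus\{0\}$.

Assume (1). Choose $\ep>0$ with $b'=(b-\ep)_+\ne0$. By minimality and simplicity of $D$, there are a finite set $H\subset G$ and $k\ge1$ such that $\cl1\le k\sum_{h\in H}\cl{\alpha_h(b')}$ in $\Cu(B)$. Set $c=2k|H|$ and $\delta=1/(9c)$. Suppose $\mx(\supp(q))<\delta$. Choose $p,p'\in C(X,[0,1])$ with $pq=q$, $p'p=p$, and $\mx(\supp(p'))<\delta$. A sufficiently right invariant finite set $F=\{g_1,\ldots,g_N\}\subset G$ satisfies
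\[
N\ge2/\delta,\qquad|\{g\in G: gH\subset F\}|\ge N/2,\qquad\text{and}\qquad\sum_{g\in F}\alpha_g(p')\le\delta N.
\]
(If the last condition failed along a F{\o}lner sequence, a limit of empirical measures would be some $\mu\in M$ with $\int p'\,d\mu\ge\delta$.) Summing the translates of the inequality for $\cl1$ over all $g$ with $gH\subset F$, we get
\begin{equation}\label{E_Low}
N\cl1\le c\sum_{g\in F}\cl{\alpha_g(b')}.
\end{equation}

Set $m=\lceil2\delta N\rceil+1$, so that $m\le3\delta N$. Set $s_i=\sum_{j\le i}\alpha_{g_j}(p')$, and define $t\in M_{m,N}(C(X))$ by
\[
t_{l,i}=\alpha_{g_i}(p)^{1/2}\,\bigl(1-|2s_i-l|\bigr)_+^{1/2}\qquad(0\le l<m,\ 1\le i\le N).
\]
If $i<j$, then $s_j-s_i\ge1$ on the support of $\alpha_{g_j}(p)$. So $t^*t=\diag(\alpha_{g_1}(p),\ldots,\alpha_{g_N}(p))$, and therefore
\begin{equation}\label{E_Up}
\sum_{g\in F}\cl{\alpha_g(p)}\le m\cl1.
\end{equation}

Use pureness to choose $\xi,\zeta\in\Cu(B)$ with
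\[
(N-1)\xi\le\cl p,\qquad\cl q\le N\xi,\qquad N\zeta\le\cl b,\qquad\cl{b'}\le(N+1)\zeta.
\]
Set $\xi_0=\sum_{g\in F}\alpha_g(\xi)$ and $\zeta_0=\sum_{g\in F}\alpha_g(\zeta)$. By (\ref{E_Up}) and (\ref{E_Low}),
\[
N(N-1)\xi_0\le mN\cl1\le mc(N+1)\zeta_0.
\]
Since $mc(N+1)\le N(N+1)/3<N(N-1)$, pureness gives $\xi_0\le\zeta_0$. In $\Cu(A)$, the images of $\xi_0$ and $\zeta_0$ agree with those of $N\xi$ and $N\zeta$. So $q\precsim_Ab$.

Assume (2). Lemma~\ref{L_Central} provides $f\in C(X)_+\setminus\{0\}$ with $f\precsim_Ab$. Set $V=\{x: f(x)>0\}$ and $\delta=\inf_{\mu\in M}\mu(V)$. If $\mx(\supp(q))<\delta$, then comparison and a partition of unity give $q=\sum_iq_i$, with $q_i\in C(X)_+$, and with translates $\alpha_{g_i}(q_i)$ which are orthogonal and supported in $V$. So $q\precsim_A\sum_i\alpha_{g_i}(q_i)\precsim_Af$.

Assume (3). Multiplying $b$ by functions with disjoint supports gives orthogonal elements $b_1,\ldots,b_m\in B_+\setminus\{0\}$ with $\sum_ib_i\le b$. Since $A$ is simple, these have a common nonzero Cuntz lower bound in $A$ (Lemma~2.6 of \cite{Ph}). By Lemma~\ref{L_Excise}, we may take it to be $b_0\in B_+$ with $\|b_0\|=1$. Then $1_m\otimes b_0\precsim_Ab$. The invariant tracial states on $B$ are faithful and form a nonempty compact set, and they restrict to elements of $M$. So $\delta=\lambda\inf_\tau\tau(b_0)$ works.
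\end{proof}

Let $\Gamma$ be the closure of the invertible group of $A$. It is closed under multiplication. It contains all positive elements, and it contains $1+z$ whenever $z^2=0$. The next proposition writes certain zero divisors as products of elements of these two kinds. The idea is to use the kernel as storage: a copy of the remainder $Z$ is kept in one part of it, while the sets $O_j$ pass one at a time through another part.

\begin{prp}\label{P_Factor}
Suppose that $\alpha$ absorbs small sets. Let $a\in B[G]$, and let $V\subset X$ be a nonempty open set such that $fa=af=0$ for all $f\in C_0(V)$. Then $a\in\Gamma$.
\end{prp}

\begin{proof}
Choose $r_0,r_1,r_2\in C(X,[0,1])$, equal to $1$ off $V$, such that $r_1r_0=r_0$, $r_2r_1=r_1$, and $r_2$ vanishes on a nonempty open set $V'$. Set $c=a-r_1$. Then
\[
(1+c)r_0=a\qquad\text{and}\qquad cr_2=c.
\]
Choose orthogonal functions $e_0,e_1\in C(X,[0,1])$ supported in $V'$, and $e_0',e_1'\in C(X)_+\setminus\{0\}$ with $e_ie_i'=e_i'$. Then $e_ic=0$, and $e_ir_0=e_ir_2=0$. Let $\delta>0$ be as in Definition~\ref{D_Small} for both $e_0'$ and $e_1'$.

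Let $K=K^{-1}$ be a finite set which contains $1$ and supports $c$. Apply Proposition~\ref{P_Dec} with $\ep=\delta/|K|$. Choose an open set $W_0\supset Z$ with $\mx(W_0)<\delta/|K|$, and set $W_j=\{x: Kx\subset O_j\}$ for $1\le j\le n$. These open sets cover $X$. Let $f_0,\ldots,f_n$ be a partition of unity with $\supp(f_j)\subset W_j$. Choose $p_j\in C(X,[0,1])$, equal to $1$ on $K\supp(f_j)$ and supported in $KW_j$, and set $q_j=p_jr_2$. Then
\[
f_jcq_j=f_jc,\qquad q_je_0=q_je_1=0,\qquad\text{and}\qquad\mx(\supp(q_j))<\delta.
\]
Moreover, $q_jf_l=0$ if $j,l\ge1$ are distinct.

Let $i=0$ if $j=0$, and $i=1$ otherwise. Choose $\widetilde q_j\in C(X,[0,1])$ with $\widetilde q_jq_j=q_j$ and $\mx(\supp(\widetilde q_j))<\delta$. Then $\widetilde q_j\precsim_Ae_i'$, so (\ref{E_Ror}) provides $z_j\in\overline{e_i'A}$ with $z_j^*z_j=2(\widetilde q_j-\frac12)_+$. Set $v_j=z_jq_j^{1/2}$. Then
\[
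v_j^*v_j=q_j,\qquad e_0v_0=v_0,\qquad\text{and}\qquad e_1v_j=v_j\quad(j\ge1).
\]
It follows that $v_jv_l=0$ for all $j$ and $l$, and that $v_jf_l=0$ for distinct $j,l\ge1$. Also $v_j^*f_jc=v_j^*e_if_jc=0$, so $(f_jcv_j^*)^2=0$.

For $0\le k\le n$, set
\[
s_k=\Bigl(1+v_0+\sum_{j=1}^kf_jc\Bigr)r_0.
\]
Then $s_0=(1+v_0)r_0\in\Gamma$, and $e_1s_k=0$ for all $k$. For $k\ge1$ we have $v_ks_{k-1}=v_kr_0$ and $v_k^*s_{k-1}=0$. Therefore
\begin{align*}
(1-e_1)(1+f_kcv_k^*)(1+v_k)s_{k-1}&=(1-e_1)(1+f_kcv_k^*)(s_{k-1}+v_kr_0)\\
&=(1-e_1)(s_k+v_kr_0)=s_k.
\end{align*}
By induction, $s_n\in\Gamma$. Finally, $v_0^*s_n=v_0^*e_0s_n=q_0r_0$, so
\[
(1-e_0)(1+f_0cv_0^*)s_n=(1-e_0)(1+v_0+c)r_0=(1+c)r_0=a. \qedhere
\]
\end{proof}

\begin{lem}\label{L_Move}
Suppose that $\alpha$ absorbs small sets. Let $y\in A_+\setminus\{0\}$ and $x\in X$. Then there are an invertible element $s\in A$ and $f\in C(X)_+$, equal to $1$ near $x$, such that $sf\in\overline{yA}$.
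\end{lem}

\begin{proof}
Lemma~\ref{L_Excise} provides $b\in B_+\setminus\{0\}$ vanishing near $x$, and an invertible element $s_1$ with $s_1b\in yA$. Choose $q,f\in C(X,[0,1])$, equal to $1$ near $x$, with $qf=f$, and with $\supp(q)$ so small that $qb=0$ and $q\precsim_Ab$. Choose $z\in\overline{bA}$ with $z^*z=2(q-\frac12)_+$. Since $qz=0$, we have $z^2=0$ and $z^*f=0$. Also $z^*zf=f$. So $s_2=(1-z^*)(1+z)$ is invertible and $s_2f=zf$. Take $s=s_1s_2$.
\end{proof}

\begin{thm}\label{T_Main}
Adopt Convention~\ref{Cnv}, and suppose that $\alpha$ absorbs small sets. If $D$ is stably finite, then $C^*(G,C(X,D),\alpha)$ has stable rank one. Otherwise, it is purely infinite.
\end{thm}

The reduction to zero divisors in the proof is due to R{\o}rdam \cite{R1}, who proved this dichotomy for tensor products with UHF algebras.

\begin{proof}
Suppose that $D$ is stably finite. Let $a\in A$ be noninvertible, and let $\ep>0$. By Lemma~\ref{L_Finite}, the elements $y_1=(\ep-|a|)_+$ and $y_2=(\ep-|a^*|)_+$ are both nonzero. Let $a=v|a|$ be the polar decomposition, and set $a'=v(|a|-\ep)_+\in A$. Then $\|a-a'\|\le\ep$ and $a'y_1=y_2a'=0$.

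Apply Lemma~\ref{L_Move} to $y_1$ and $y_2$ at the same point $x$, getting $s_1,f_1$ and $s_2,f_2$. The element $a''=s_2^*a's_1$ satisfies $a''f_1=f_2a''=0$. Choose $r\in C(X,[0,1])$ which vanishes near $x$ and satisfies $(1-r)f_i=1-r$ for $i=1,2$. Then $a''=ra''r$. So $a''$ is a limit of elements $ra_0r$ with $a_0\in B[G]$, and these are in $\Gamma$ by Proposition~\ref{P_Factor}. Thus $a''\in\Gamma$, and so $a'\in\Gamma$. Since $\ep$ is arbitrary, $a\in\Gamma$.

Now suppose that $M_n(D)$ is infinite. It is then properly infinite \cite{Cu}, so $1_l\otimes f\precsim_B1_n\otimes f$ for all $l$ and all $f\in C(X)_+$. Let $y\in A_+\setminus\{0\}$. By Lemma~\ref{L_Excise}, there is $b\in B_+\setminus\{0\}$ with $b\precsim_Ay$. Choose orthogonal $b_1,\ldots,b_n\in B_+\setminus\{0\}$ with $\sum_ib_i\le b$. Any $f\in C(X)_+\setminus\{0\}$ with sufficiently small support satisfies $f\precsim_Ab_i$ for all $i$. By minimality, there is $l$ with $1\precsim_A1_l\otimes f$. Hence $1\precsim_A1_n\otimes f\precsim_Ay$.
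\end{proof}

\begin{cor}\label{C_Main}
Adopt Convention~\ref{Cnv}. The conclusion of Theorem~\ref{T_Main} holds under each of the conditions of Proposition~\ref{P_Small}. In particular, it holds in each of the following cases.
\begin{enumerate}
\item $D$ is pure.
\item $\alpha$ is orbitally full, and $G$ is finitely generated with polynomial growth.
\item $\alpha$ is orbitally full, and $X$ is zero dimensional.
\item $D=\C$, and the action has comparison.
\end{enumerate}
\end{cor}

\begin{proof}
Seth and Vilalta \cite{SV} proved that $C(X,D)$ is pure when $X$ is compact metrizable and $D$ is simple and pure. This gives (1). Minimal actions of finitely generated groups of polynomial growth on compact metrizable spaces have comparison, by Theorem~A of \cite{Na}. So do all actions of countably infinite amenable groups on compact zero dimensional spaces, by Theorem~A of \cite{GL}. This gives (2) and (3). If $D=\C$, then $\alpha$ is trivially orbitally full.
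\end{proof}

For example, let $h$ be any minimal homeomorphism of an infinite compact metrizable space. Then $C^*(\Z,X,h)\otimes D$ has stable rank one for every stably finite simple unital C*-algebra $D$, whatever the stable rank of $D$ and the mean dimension of $h$.

\section{Orbit breaking subalgebras and $\JS$-stability for actions of the integers}\label{S_Z}

In this section $G=\Z$, the action on $X$ is generated by a minimal homeomorphism $h$, and $u=u_1$. For a closed set $Y\subset X$, the orbit breaking subalgebra $A_Y$ is generated by $B$ and $C_0(X\setminus Y,D)u$. We need two consequences of Lemma~2.4 of \cite{ABP}. First, $E(au^*)$ vanishes on $Y$ for all $a\in A_Y$. Second, $fu^n\in A_Y$ whenever $f\in B$ vanishes on $\bigcup_{|j|\le|n|}h^j(Y)$.

\begin{thm}\label{T_Large}
Let $D$ be separable and stably finite. Let $Y\subset X$ be a nonempty closed set which meets each orbit at most once. Then the following are equivalent.
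\begin{enumerate}
\item $\alpha$ is orbitally full.
\item $A_Y$ is a centrally large subalgebra of $A$, in the sense of \cite{AP}.
\item $A_Y$ is a large subalgebra of $A$, in the sense of Definition~4.1 of \cite{Ph}.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $b\in B_+\setminus\{0\}$. Let $W$ and $F$ be as in Lemma~\ref{L_Central}. Since $Y$ is nowhere dense, there is $f\in C(X)_+\setminus\{0\}$ which is supported in $W$ and vanishes on $h^j(Y)$ for $|j|\le\max_{n\in F}|n|$. Then $f\precsim_{A_Y}b$. This is the conclusion of Lemma~2.7 of \cite{ABP}, and that lemma is the only use of pseudoperiodicity in the proofs of Theorem~2.9 and Corollary~2.11 there. The tracial state is used in those proofs only to make $A$ stably finite, which we have from Lemma~\ref{L_Finite}. So (2) follows. (See \cite{FPY} for an abstract form of that argument.)

Centrally large subalgebras are large by definition. Assume (3), and let $b\in B_+$ have norm one. The definition of largeness provides $c\in A$ and $g\in A_Y$ with
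\[
0\le g\le1,\qquad\|c-u\|<1,\qquad(1-g)c\in A_Y,\qquad\text{and}\qquad g\precsim_Ab.
\]
Let $y\in Y$. Then $E((1-g)cu^*)(y)=0$, while $\|(1-g)cu^*-(1-g)\|<1$. So $E(g)(y)$ is invertible, and Lemma~\ref{L_Exp} gives (1).
\end{proof}

We turn to $\JS$-stability. Minimal homeomorphisms of finite dimensional spaces have finite Rokhlin dimension by \cite{HWZ}; see also \cite{Sz}. We show that no dimension hypothesis is needed. The function $\Phi$ in the proof is a version of the Rokhlin function of Lindenstrauss \cite{Li}. One additional tower covers the set on which it fails to be equivariant.

\begin{prp}\label{P_Rok}
Let $p\ge1$ and let $\ep>0$. Then there are $f^{(l)}_r\in C(X,[0,1])$, for $l=0,1,2$ and $r\in\Z/p\Z$, such that:
\begin{enumerate}
\item $f^{(l)}_rf^{(l)}_s=0$ for $r\ne s$.
\item $\sum_{l,r}f^{(l)}_r=1$.
\item $\|f^{(l)}_r\circ h^{-1}-f^{(l)}_{r+1}\|<\ep$ for all $l$ and $r$.
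\end{enumerate}
\end{prp}

\begin{proof}
Choose $n>1/\ep$. Choose $\varphi\in C(X,[0,1])$, equal to $1$ on a nonempty open set $U$, such that the sets $h^j(\supp(\varphi))$ are disjoint for $|j|\le n$. Set
\[
f^{(0)}_r=\sum_{j\equiv r \bmod p}\Bigl(1-\frac{|j|}n\Bigr)_+\varphi\circ h^{-j}\qquad\text{and}\qquad\lambda=\sum_rf^{(0)}_r.
\]
Then (1) and (3) hold for $l=0$. Moreover, $0\le\lambda\le1$, $\lambda=1$ on $U$, and $\|\lambda\circ h^{-1}-\lambda\|\le1/n$.

Choose $w\in C(X,[0,1])$ supported in $U$ and equal to $1$ on a nonempty open set $U_0$. Choose $N$ with $\bigcup_{j=0}^Nh^j(U_0)=X$. Set $\psi=(N+1)(1-w)$ and
\[
\Phi(x)=\min_{j\ge0}\bigl(j+\psi(h^{-j}(x))\bigr).
\]
Then $\Phi\le N$. So the minimum is attained at some $j\le N$, and $\Phi$ is continuous. We have $\Phi(x)=\min\bigl(\psi(x),\,1+\Phi(h^{-1}(x))\bigr)$. For $x\notin U$ we have $\psi(x)=N+1$, and therefore $\Phi(x)=1+\Phi(h^{-1}(x))$.

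With $\chi(t)=(1-2\operatorname{dist}(t,p\Z))_+$, set
\[
f^{(1)}_r=(1-\lambda)\,\chi(\Phi-r)\qquad\text{and}\qquad f^{(2)}_r=(1-\lambda)\,\chi(\Phi-r-\tfrac12).
\]
Conditions (1) and (2) are immediate. Let $l\in\{1,2\}$. Off $U$, the estimate (3) follows from the identity for $\Phi$ and the estimate for $\lambda$. On $U$, we have $f^{(l)}_{r+1}=0$ and $0\le f^{(l)}_r\circ h^{-1}\le1/n$.
\end{proof}

\begin{thm}\label{T_ZSt}
Let $h$ be a minimal homeomorphism of an infinite compact metrizable space $X$. Let $D$ be a separable unital $\JS$-stable C*-algebra, not necessarily simple, and let $\alpha\in\Aut(C(X,D))$ lie over $h$. Then $C^*(\Z,C(X,D),\alpha)$ is $\JS$-stable.
\end{thm}

\begin{proof}
The functions in Proposition~\ref{P_Rok} are central in $C(X,D)$. So $\alpha$ has Rokhlin dimension at most $2$ with commuting towers, in the sense of \cite{HWZ}. By Theorem~5.8 of \cite{HWZ}, the crossed product of a separable unital $\JS$-stable C*-algebra by such an automorphism is $\JS$-stable.
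\end{proof}

In particular, the crossed product in Example~6.5 of \cite{ABP} is $\JS$-stable, as asked in Question~7.5 there.

\section{An example without orbital fullness}\label{S_Ex}

This section is devoted to the following theorem and its consequences.

\begin{thm}\label{T_Ex}
There are a simple separable unital C*-algebra $D$ with a tracial state, an automorphism $\theta\in\Aut(D)$, and a projection $d\in D$, such that:
\begin{enumerate}
\item $1\oplus1\precsim_Dd\oplus d\oplus1$.
\item There is no finite set $F\subset\Z$ with $1\precsim_D\bigoplus_{j\in F}\bigl(\theta^j(d)\oplus\theta^j(d)\bigr)$.
\end{enumerate}
\end{thm}

The algebra will be a direct limit of universal C*-algebras, controlled by two kinds of representations. Finite dimensional representations, obtained in the manner of Choi \cite{Ch}, supply the trace. Representations on Hilbert modules supply an Euler class obstruction of the kind used by Villadsen \cite{Vi} and R{\o}rdam \cite{R2}.

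\begin{ntn}
Let $D_0$ be the universal unital C*-algebra generated by projections $d_j$ for $j\in\Z$, and set $\theta(d_j)=d_{j+1}$. Given $D_{n-1}$ and $\theta$, we will choose $k=k_n$ and a selfadjoint element $b_n\in M_k(D_{n-1})$ whose entries are $*$-polynomials in the generators. Let $D_n$ be the universal unital C*-algebra generated by a unital image of $D_{n-1}$ and the entries of $k\times2$ matrices $y_{n,j}$, for $j\in\Z$, subject to
\begin{equation}\label{E_Rel}
y_{n,j}^*y_{n,j}=1_2\qquad\text{and}\qquad y_{n,j}^*\,\theta^j(b_n)\,y_{n,j}\ge1_2.
\end{equation}
Extend $\theta$ to $D_n$ by $\theta(y_{n,j})=y_{n,j+1}$. All representations below are unital.
\end{ntn}

\begin{dfn}
A representation $\pi$ of $D_n$ is \emph{periodic} if it is nonzero and finite dimensional, and $\pi\circ\theta^N=\pi$ for some $N\ge1$.

Let $\Omega=\prod_{i\in I}\C P^{m_i}$ with $I$ countable, and let $L_i$ be the module of sections of the pullback to $\Omega$ of the $i$-th hyperplane bundle. An \emph{Euler representation} is a representation $\pi$ of $D_n$ by adjointable operators on a countably generated Hilbert $C(\Omega)$-module $\cH$, such that $\cH$ contains a vector $\xi$ with $\langle\xi,\xi\rangle=1$, and such that
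\[
\bigoplus_{j\in\Z}\pi(d_j)\cH\cong\bigoplus_{i\in I}L_i^{\oplus r_i}\qquad\text{with}\qquad0\le2r_i\le m_i.
\]
\end{dfn}

If $\pi$ is an Euler representation, so is $\pi\circ\theta^l$ for $l\in\Z$. Given countably many Euler representations, we can pull them back to the product of their base spaces and add them. We call the result their \emph{external sum}. It is again an Euler representation.

\begin{lem}\label{L_Euler}
If $D_n$ has an Euler representation, then there is no finite set $F\subset\Z$ with $1\precsim_{D_n}\bigoplus_{j\in F}(d_j\oplus d_j)$.
\end{lem}

\begin{proof}
Such a relation would give a vector $\xi\in\bigoplus_{i\in I}L_i^{\oplus2r_i}$ with $\langle\xi,\xi\rangle=1$. Truncating it gives a nowhere vanishing section of $\bigoplus_{i\in I_0}L_i^{\oplus2r_i}$ for some finite $I_0\subset I$. Restrict this section to a copy of $\prod_{i\in I_0}\C P^{m_i}$. The Euler class there is $\prod_{i\in I_0}c_1(L_i)^{2r_i}$, which is nonzero because $2r_i\le m_i$. This is a contradiction.
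\end{proof}

\begin{dfn}
The element $b_n\in M_k(D_{n-1})$ is \emph{admissible} if both of the following hold.
\begin{enumerate}
\item[(P)] There is a periodic representation $\rho$ of $D_{n-1}$, on a space $H$, such that for every $j$ the compression of $\rho(\theta^j(b_n))$ to some subspace of $H^k$ of dimension $2\dim(H)+1$ is at least $1$.
\item[(E)] There is an Euler representation $\rho$ of $D_{n-1}$, on a module $\cH$ over $C(\Omega)$, such that for every $j$ there is an adjointable isometry $v\colon\ell^2(C(\Omega))\to\cH^k$ with $v^*\rho(\theta^j(b_n))v\ge1$.
\end{enumerate}
\end{dfn}

In order to treat both kinds of representation together, in the periodic case we let $\Omega$ be a point and $L=\C$. In the Euler case, $L$ denotes one of the modules $L_i$.

\begin{lem}\label{L_Ext}
Let $n\ge0$, and suppose that $b_1,\ldots,b_n$ are admissible. Let $\sigma$ be a representation of $D_n$ on a Hilbert space $H$ (possibly zero), let $V\subset H$ be a finite dimensional subspace, and let $\cP$ be a finite set of $*$-polynomials in the generators. Then, for each of the two kinds, there are a finite dimensional subspace $V'\subset H$ containing $V$ and $\sigma(\cP)V$, and a representation $\pi$ of $D_n$ of that kind on a module having $V'\otimes L$ as an orthogonal direct summand, such that
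\[
\pi(p)(\eta\otimes s)=\sigma(p)\eta\otimes s\qquad(p\in\cP,\ \eta\in V,\ s\in L).
\]
\end{lem}

\begin{proof}
We use induction on $n$. Enlarge $V$ by adding its images under all subwords of the monomials in $\cP$. We may then assume that $\cP$ consists of generators and their adjoints.

Let $n=0$ and $\cP=\{d_j: j\in J\}$. Set $V'=V+\sum_{j\in J}\sigma(d_j)V$, and let $p_j$ be the projection from $V'$ onto $\sigma(d_j)V$. It agrees with $\sigma(d_j)$ on $V$. On $(V'\otimes L)\oplus C(\Omega)$, set $\pi(d_j)=(p_j\otimes1)\oplus0$ for $j\in J$, and $\pi(d_j)=0$ for $j\notin J$. In the Euler case, take $\Omega=\C P^m$ with $m\ge2\sum_j\operatorname{rank}(p_j)$. In the periodic case, use the definition for $j$ in an interval containing $J$, and extend periodically.

Let $n\ge1$, and write $y_j=y_{n,j}$. Let $J$ be the set of $j$ such that an entry of $y_j$ or $y_j^*$ is in $\cP$. Choose finite dimensional subspaces $V\subset V_0\subset V_1\subset H$ with
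\[
\sigma(y_j)^*V^k\subset V_0^2\qquad\text{and}\qquad\sigma(y_j)V_0^2\subset V_1^k\qquad(j\in J).
\]
Apply the induction hypothesis to $V_1$, using the elements of $\cP$ which come from $D_{n-1}$ together with the entries of $\theta^j(b_n)$ for $j\in J$. We get $V'\supset V_1$ and a representation $\pi'$ of $D_{n-1}$ on a module $\cH'$. In the periodic case, add to $\pi'$ the sum of $2\dim(\cH')$ copies of the representation in (P). In the Euler case, form the external sum of $\pi'$ with the representation in (E). Call the result $\pi$, acting on $\cH=\cH'\oplus\cH''$.

For every $j\in\Z$ there is an adjointable isometry $v_j\colon\cH^2\to(\cH'')^k$ such that $v_j^*\pi(\theta^j(b_n))v_j\ge1$. In the periodic case this follows by counting dimensions. In the Euler case it follows from Kasparov's stabilization theorem. For $j\notin J$, set $\pi(y_j)=v_j$. For $j\in J$, let $\pi(y_j)$ be $\sigma(y_j)\otimes1$ on $(V_0\otimes L)^2$, and $v_j$ on its orthogonal complement. In the periodic case, use these definitions for $j$ in an interval which contains $J$ and whose cardinality is a period of $\pi|_{D_{n-1}}$, and extend periodically.

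For $j\in J$, the two parts of $\pi(y_j)$ have ranges in $(\cH')^k$ and $(\cH'')^k$. These are orthogonal, and invariant under $\pi(\theta^j(b_n))$. So (\ref{E_Rel}) can be checked on each part separately. On the first part it holds because $\pi'(\theta^j(b_n))$ agrees with $\sigma(\theta^j(b_n))\otimes1$ on $(V_1\otimes L)^k$. On the second it holds by the choice of $v_j$. Thus $\pi$ is a representation of $D_n$ of the required kind. The formula in the statement is clear for the entries of $y_j$. It holds for the entries of $y_j^*$ because $\sigma(y_j)^*V^k\subset V_0^2$ and $v_j^*$ vanishes on $(\cH')^k$.
\end{proof}

\begin{lem}\label{L_Adm}
Suppose that $b_1,\ldots,b_n$ are admissible. Let $c$ be a selfadjoint $*$-polynomial whose spectrum in $D_n$ meets $(1,\infty)$. Then $b_{n+1}=1_k\otimes c$ is admissible for all large $k$.
\end{lem}

\begin{proof}
Choose a representation $\sigma$ of $D_n$ and a unit vector $\eta$ with $\langle\sigma(c)\eta,\eta\rangle\ge1$. Apply Lemma~\ref{L_Ext} with $V=\C\eta$ and $\cP=\{c\}$. For each kind we get $\pi$ such that the compression of $\pi(c)$ to $\eta\otimes L$ is at least $1$.

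If $\pi$ has period $N$, then $\rho=\bigoplus_{l=0}^{N-1}\pi\circ\theta^l$ satisfies (P) as soon as $k>2\dim(\rho)$. In the Euler case, $L$ is pulled back from some $\C P^m$, and so it is generated by $m+1$ sections. For $k>m$, the module $(\eta\otimes L)^k$ therefore has a direct summand isomorphic to $C(\Omega)$. The external sum of infinitely many copies of each of the representations $\pi\circ\theta^l$, for $l\in\Z$, then satisfies (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Ex}]
Take $b_1=\diag(d_0,d_0,1)$. This is admissible: for (P), send every $d_j$ to $1\in\C$, and for (E), take $\Omega$ to be a point and send every $d_j$ to $0$ on $\ell^2$. By a diagonal enumeration, arrange that every selfadjoint $*$-polynomial $c$ with coefficients in $\mathbb{Q}+i\mathbb{Q}$, in the generators of any $D_l$, is considered at some stage $n\ge l$ with $n\ge1$. If the spectrum of $c$ in $D_n$ meets $(1,\infty)$, take $b_{n+1}=1_k\otimes c$ as in Lemma~\ref{L_Adm}. Otherwise do the same with the constant $2$ in place of $c$. Set $D=\varinjlim D_n$ and $d=d_0$, and let $\theta$ be the induced automorphism.

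By Lemma~\ref{L_Ext}, each $D_n$ has a periodic representation and an Euler representation. The first gives a tracial state on $D_n$, so, by weak* compactness, $D$ has a tracial state. The second gives (2) by Lemma~\ref{L_Euler}, since a subequivalence of projections in $D$ holds at some finite stage. The relation (\ref{E_Rel}) for $y_{1,0}$ gives (1).

To prove simplicity, let $a\in D_+$ with $\|a\|=2$. Choose one of the polynomials $c$ above with $\|a-c\|<\frac12$. Its spectrum meets $(1,\infty)$ in $D$, and hence in every $D_n$ in which it is defined. So there is a matrix $y$ over $D$ with $y^*y=1_2$ and $y^*(1_k\otimes c)y\ge1_2$. Then $y^*(1_k\otimes a)y\ge\frac12\cdot1_2$, so $a$ is full.
\end{proof}

\begin{cor}\label{C_Ex}
Let $D$ and $\theta$ be as in Theorem~\ref{T_Ex}. Let $h$ be any minimal homeomorphism of an infinite compact metrizable space $X$, and define $\alpha(b)(x)=\theta(b(h^{-1}(x)))$. Then:
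\begin{enumerate}
\item $\alpha$ is not orbitally full. In particular, $\{\theta^j: j\in\Z\}$ is not pseudoperiodic.
\item If $Y\subset X$ is closed, nonempty, and meets each orbit at most once, then $A_Y$ is not large in $A$.
\item $A$ is simple and stably finite, but does not have stable rank one.
\end{enumerate}
\end{cor}

\begin{proof}
Since $D$ is simple and has a tracial state, it is stably finite, and so is $A$ by Lemma~\ref{L_Finite}. Part (1) follows from Theorem~\ref{T_Ex}(2), applied to the constant function $d$, and Lemma~\ref{L_WhenOF}. Part (2) then follows from Theorem~\ref{T_Large}. If $A$ had stable rank one, it would have cancellation of projections, and Theorem~\ref{T_Ex}(1) would give $1\precsim_Ad\oplus d$. By Lemma~\ref{L_Exp}, this contradicts Theorem~\ref{T_Ex}(2).
\end{proof}

\section{Open problems}\label{S_Qs}

We end with three questions which our methods do not settle.

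\begin{qst}
Let $D=\C$. Does every topologically free minimal action of a countable amenable group on an infinite compact metrizable space absorb small sets?
\end{qst}

By Theorem~\ref{T_Main}, a positive answer would give stable rank one for all of these crossed products.

\begin{qst}
Adopt Convention~\ref{Cnv}. If $D$ has stable rank one, must $\alpha$ be orbitally full?
\end{qst}

The algebra in Theorem~\ref{T_Ex} does not have cancellation. So Corollary~\ref{C_Ex} answers neither this question nor Problem~7.1 of \cite{ABP}, which assumes that the coefficient algebra has stable rank one.

\begin{qst}
Can the algebra in Theorem~\ref{T_Ex} be chosen to be nuclear?
\end{qst}

\end{document}
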